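# Optimal strong approximation for the supermarket model on all time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luczak and Norris coupled the supermarket model to its Gaussian approximation on a fixed time interval, for small initial data. We construct one coupling on the whole half-line. Its error on $[0,T]$, counted in queues, is $O(\log(NT))$ for every $T\ge1$, with exponential tails and with each queue-length level treated in its own scale. The result also holds in equilibrium, and we prove a matching lower bound for every coupling. On bounded intervals we remove all assumptions on the initial state.

## 1. Introduction

### 1.1 The model

Fix $0<\lambda<1$ and an integer $d\ge2$. There are $N\ge2$ queues with exponential servers of rate one. Customers arrive at rate $\lambda N$, sample $d$ queues with replacement, and join a shortest one. Let $X^k_t$ be the fraction of queues of length at least $k$, with $X^0=1$.

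A *channel* of level $k\ge1$ is a pair $e=(k,\pm)$. The count $NX^k$ jumps by $\pm1$ at rate $Nf_{k,\pm}(X)$, where
$$f_{k,+}(x)=\lambda\big((x^{k-1})^d-(x^k)^d\big),\qquad f_{k,-}(x)=x^k-x^{k+1}.$$
Let $X_0=x_0$ be deterministic. The fluid limit [VDK, Mi] solves $\dot x^k=f_{k,+}(x)-f_{k,-}(x)$. Its equilibrium is $a_k=\lambda^{(d^k-1)/(d-1)}$.

Put $\mu^e_t=Nf_e(x_t)$ and $\beta^k_t=\lambda d(x^k_t)^{d-1}$. For sequences $y$ with $y^0=0$, define
$$L^{k,+}_ty=\beta^{k-1}_ty^{k-1}-\beta^k_ty^k,\qquad L^{k,-}_ty=y^k-y^{k+1},\qquad(\mathcal B_ty)^k=L^{k,+}_ty-L^{k,-}_ty.$$
Given independent Brownian motions $B^e$, let $G$ be the Gaussian process in $\ell^2$ solving
$$dG^k=(\mathcal BG)^k\,dt+\sqrt{\mu^{k,+}}\,dB^{k,+}-\sqrt{\mu^{k,-}}\,dB^{k,-},\qquad G_0=0.$$
The errors of the fluid approximation $x$ and of the Gaussian approximation $x+G/N$ are
$$\Delta=N(X-x),\qquad Y=\Delta-G.$$
We measure the scale of level $k$ by
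$$v_k(T)=N\sup_{t\le T}\big(x^k_t+(x^{k-1}_t)^d\big),\qquad \ell_k(T)=\log(2+v_k(T)).$$

### 1.2 Previous results

- Luczak and Norris [LN] fix $t_0$ and $\rho$ and assume $x_t\le\rho a$ on $[0,t_0]$. With probability tending to one, they obtain $\sup_{t\le t_0}|Y^k_t|\le C(\rho,t_0)\log(Na_k)$ at all levels with $Na_k>\log^4N$. They also prove a law of large numbers at scale $\sqrt{Na_k\log\log\log N}$. To my knowledge, theirs is still the best strong approximation for this model.
- Graham [Gr] proved functional central limit theorems, including one in equilibrium, without a rate.
- Luczak and McDiarmid [LM1, LM2] proved rapid mixing, concentration at scale $\sqrt N$ up to logarithms, and two-point concentration of the equilibrium maximum queue length. Ying [Yi] and Gast [Ga] bounded the mean-square error and the bias of the fluid approximation.
- Barbour and Luczak [BL] treat general processes with countably many types on bounded intervals. Their error is a positive power of $N$ in our units.
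- Prodhomme [Pr] obtained error $O(\log(NT))$ over subexponential times for stable *finite-dimensional* density-dependent chains. The supermarket model is not covered: it has about $\log\log N$ active coordinates, with widely different and possibly vanishing rates.

### 1.3 New results

For long times we assume that, for some integer $h\ge0$,
$$x^k_0\le w_k:=a_{(k-h)^+}\quad\text{for all }k.\tag{H}$$
Any bound $x_0^k\le Ae^{-\alpha d^k}$ implies (H) with $h$ independent of $N$. Thus (H) covers bounded initial queue lengths and all the initial states of [LN].

**Theorem 1 (all time horizons).** Assume (H). There are $C=C(\lambda,d,h)$ and a coupling of $X$ and $G$ on $[0,\infty)$ with the following properties. For all $k\ge1$, $T>0$ and $u\ge0$, writing $u_T=u+\log(2+T)$,
$$\mathbb P\Big(\sup_{t\le T}|Y^k_t|>C(\ell_k(T)+u_T)\Big)\le e^{-u},\tag{1.1}$$
$$\mathbb P\Big(\sup_{j\ge1}\sup_{t\le T}|Y^j_t|>C(\log N+u_T)\Big)\le e^{-u},\tag{1.2}$$
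$$\mathbb P\Big(\sup_{t\le T}|\Delta^k_t|>C\big(\sqrt{v_k(T)u_T}+u_T\big)\Big)\le e^{-u}.\tag{1.3}$$

**Theorem 2 (equilibrium).** Let $X$ be stationary, let $x\equiv a$, and let $G$ be the stationary solution of its equation. There is a coupling satisfying (1.1)–(1.3) with $C=C(\lambda,d)$. Here $v_k=(1+1/\lambda)Na_k$.

**Theorem 3 (optimality).** Consider either equilibrium, with any level $k$ and $v=Na_k$, or (H), with $k=1$ and $v=N$. There is $c=c(\lambda,d,h)>0$ such that
$$\mathbb P\Big(\sup_{t\le T}|Y^k_t|\ge c\log(vT)\Big)\to1\quad\text{as }v\to\infty,$$
uniformly over $2\le T\le e^v$ and over all couplings of $X$ and $G$.

In this range, the best possible equilibrium error at level $k$ therefore has exact order $\log(Na_kT)$.

**Theorem 4 (arbitrary initial states).** Fix $t_0>0$. For every initial state there is a coupling for which (1.1) holds for all $k\ge1$, $T\le t_0$ and $u\ge0$, with $C=C(\lambda,d,t_0)$.

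**Corollary 5.** The equilibrium maximum queue length $Q_{\max}$ satisfies
$$\sup_{k\ge1}\big|\mathbb P(Q_{\max}<k)-e^{-Na_k}\big|\le CN^{-(d-1)/(2d)}\log N.$$

Under the hypotheses of [LN] we have $v_k(t_0)\le CNa_k$. Their diffusion approximation follows from (1.1) with $u=\log(Na_k)$ and a union bound. Their fluid estimate follows from (1.3) with $u=2\log\log\log N$.

### 1.4 Method

On unit time blocks we use Kurtz's time-change coupling [Ku], as in [LN], and we concatenate blocks, as in [Pr]. Errors travel down through $\log\log N$ levels before they disappear, so adding the usual block errors would lose a factor $\log\log N$.

We avoid this loss by showing that a past block contributes only through its time-averaged and terminal errors, and that both can be made $O(\sqrt{\log N})$. For the terminal error, we predict the final value of each random clock to within one unit and pin the Poisson–Brownian coupling there (Proposition 6.2).

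## 2. Conventions and tools

Constants $c,C>0$ depend only on $\lambda,d,h$. In Lemma 3.1 and Section 6 they depend only on $\lambda,d,t_0$. We write $\|\cdot\|_q$ for the $L^q$ norm, always with $q\ge2$.

Call $\xi\ge0$ *light* if $\|\xi\|_q\le Cq$ for all $q$, or equivalently $\mathbb Ee^{c\xi}\le2$. We use three elementary facts.

**(F1)** For $A\ge0$, we have $\|F\|_q\le C(A+q)$ for all $q$ if and only if $|F|\le C'A+\text{light}$. A maximum of $n$ light variables is at most $C\log n+\text{light}$. For $F\ge0$, $\log(2+F)\le\log(2+\mathbb EF)+\text{light}$. If $\mathbb P(\Omega')\le CN^{-c}$, then $1_{\Omega'}\log N$ is light.

**(F2)** Let $M$ be a martingale starting at $0$ with jumps at most $1$, and let $0<\varepsilon\le1$. The exponential supermartingale shows that $\sup(\varepsilon|M|-\varepsilon^2\langle M\rangle)$ is light. Optimising in $\varepsilon$ gives
$$\Big\|\sup_{s\le t}|M_s|\Big\|_q\le C\Big(\sqrt{q\|\langle M\rangle_t\|_q}+q\Big).$$

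**(F3)** Let $\xi_{n,j}$ be $\mathcal F_{n+1}$-measurable and conditionally light given $\mathcal F_n$. Let $\phi_{n,j}\ge0$ be deterministic, with $s_n=\sum_j\phi_{n,j}\le C$. Then
$$\Big\|\sum_{n,j}\phi_{n,j}\xi_{n,j}\Big\|_q\le C\Big(\sum_ns_n+q\Big).$$
Indeed, Jensen's inequality gives $\mathbb E[\exp(c\sum_j\phi_{n,j}\xi_{n,j})\mid\mathcal F_n]\le e^{Cs_n}$, and we iterate.

Let $\Lambda^e=Nf_e(X)$, and let $M^e$ be the compensated jump count of channel $e$. Put
$$D^e_t=M^e_t-\int_0^t\sqrt{\mu^e}\,dB^e,\qquad R^e=\Lambda^e-\mu^e-L^e\Delta,\qquad H^e=\big(\sqrt{\Lambda^e}-\sqrt{\mu^e}\big)^2.$$
Then $R^{k,-}=0$, and $R^k:=R^{k,+}$ satisfies
$$|R^k|\le C\big((\Delta^{k-1})^2+(\Delta^k)^2\big)/N.\tag{2.1}$$
With $U^k=D^{k,+}-D^{k,-}$, every coupling satisfies, pathwise,
$$dY=(\mathcal BY+R)\,dt+dU.\tag{2.2}$$
We also use
$$\big(\sqrt{(\mu+z)^+}-\sqrt\mu\big)^2\le\psi_\mu(z):=\min(|z|,z^2/\mu),\tag{2.3}$$
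$$b\log N\le C\log(2+Nb^d)\qquad(0\le b\le1).\tag{2.4}$$
The latter follows from $\log N\le\log(2+Nb^d)+d\log(1/b)$.

For any coefficients $0\le\beta^k_t\le d$, let $\Phi_{t,s}$ be the propagator of $\dot y=\mathcal By$. The off-diagonal entries of $\mathcal B$ are nonnegative. Hence $\Phi\ge0$, $\Phi_{t,s}(k,k)\ge e^{-(d+1)(t-s)}$, and the comparison principle holds for bounded sub- and supersolutions.

If $dy=\mathcal By\,dt+dV$ and $y_0=0$, Duhamel's formula for $y1_{[1,m]}$ gives, for $k\le m$,
$$y^k_t=\sum_{j\le m}\int_0^t\Phi_{t,s}(k,j)\,dV^j_s+\int_0^t\big[\Phi_{t,s}(k,m)y^{m+1}_s-\Phi_{t,s}(k,m+1)\beta^m_sy^m_s\big]ds.\tag{2.5}$$
The integrals against $dV$ are defined pathwise by integration by parts.

Finally, the difference of the fluid drifts at $z$ and $z'$ is $\bar{\mathcal B}(z-z')$, where $\bar{\mathcal B}$ has the *secant coefficients* $\bar\beta^k=\lambda\sum_{i=0}^{d-1}(z^k)^{d-1-i}(z'^k)^i$.

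## 3. Fluid and Gaussian estimates

Write $p^k=x^k-x^{k+1}$ for $k\ge0$, and $\delta^k=\min(p^{k-1},p^k)$. With $f_{0,+}=0$,
$$\beta^kp^k/d\le f_{k+1,+}\le\beta^kp^k,\qquad \dot p^k\ge f_{k,+}+p^{k+1}-(d+1)p^k.\tag{3.1}$$
The first inequality, together with $\beta^k\le\beta^{k-1}\le d$, shows that
$$\|y^j\|_2\le\sqrt{N\delta^j_t}\ \text{ for all }j\quad\Longrightarrow\quad\|L^e_ty\|_2\le C\sqrt{\mu^e_t}.\tag{3.2}$$
The variance bound in the next lemma is essentially [LN, Proposition 6.1].

**Lemma 3.1.** For any fluid solution and $0\le s\le t\le t_0$,
$$\mu^e_t\ge c\mu^e_s,\qquad\|G^k_t\|_2\le C\sqrt{N\delta^k_t},\qquad\|L^e_tG_t\|_2\le C\sqrt{\mu^e_t}.$$

*Proof.* By (3.1) and $\dot x^k\ge-x^k$, we have $p^k_t\ge cp^k_s$ and $x^k_t\ge cx^k_s$. This gives the first claim.

Put $\mu^k=\mu^{k,+}+\mu^{k,-}$. Integrating (3.1) at $k$ and at $k-1$ gives $\int_0^t\mu^k\le CN\delta^k_t$. For $\varepsilon>0$, let $g(t)=\sup_k\|G^k_t\|_2/(\sqrt{N\delta^k_t}+\varepsilon)$, a bounded function. By (3.2) and Cauchy–Schwarz,
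$$\|G^k_t\|_2\le\Big(\int_0^t\mu^k\Big)^{1/2}+C\int_0^tg(s)\big(\sqrt{\mu^k_s}+\varepsilon\big)ds\le C\big(\sqrt{N\delta^k_t}+\varepsilon\big)\Big(1+\int_0^tg^2\Big)^{1/2}.$$
Gronwall's lemma gives $g\le C$. Let $\varepsilon\to0$ and apply (3.2). ∎

Assume (H) for the rest of this section and in Section 4.

**Lemma 3.2.** We have $x_t\le w$ for all $t$. For $t\ge1$,
$$p^k_t\ge cx^k_t\quad(k\ge0),\qquad f_{k,\pm}(x_t)\ge e^{-C_1d^k}\quad(k\ge1).$$

*Proof.* The fluid drift at $w$ is nonpositive. Comparison with secant coefficients gives $x_t\le w$.

We have $\dot x^k\ge\lambda(x^{k-1})^d-2x^k$. So $b_k=\inf\{x^k_t:t\ge\frac12-2^{-k-1}\}$ satisfies $b_k\ge c2^{-k}b_{k-1}^d$, with $b_0=1$. Hence $x^k_t\ge e^{-Cd^k}$ for $t\ge\frac12$.

Choose a constant $r$ with $w_{k+r}\le\frac12e^{-Cd^k}$ for all $k\ge0$. Let $t\ge1$ and $s=t-\frac12$. Iterating (3.1) at most $r$ times gives
$$x^k_s\le2\sum_{j=k}^{k+r-1}p^j_s\le Cp^k_t.$$
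Also $x^{k+1}_t\le x^k_s+d\int_s^tp^k\le Cp^k_t$. Therefore $x^k_t\le Cp^k_t$. The lower bounds on the rates now follow from (3.1). ∎

Part (a) of the next lemma uses a weighted $\ell^1$ Lyapunov function, in the spirit of [Mi, Gr].

**Lemma 3.3.**

(a) Let $\theta>1$. For any coefficients with $0\le\beta^k_t\le d$, and $\theta\beta^k_t\le b<1$ for $k\ge K$,
$$\sum_k\theta^k\Phi_{t,s}(k,j)\le C\theta^je^{-c(t-s)}.$$
Here the constants depend only on $d,\theta,b,K$.

For the coefficients $\beta^k_t=\lambda d(x_t^k)^{d-1}$, we also have:

(b) $\displaystyle\sum_{i\le j}\Phi_{t,s}(k,i)+\int_s^t\Phi_{t,r}(k,j)\,dr\le1_{k\le j}+C(2d)^{-k}$.

(c) $\Phi_{t,s}\sqrt{x_s}\le Ce^{-c(t-s)}\sqrt{x_t}$ coordinatewise, for $1\le s\le t$.

*Proof.* (a) Put $g_1=1$. Let $g_{k+1}=g_k/(2d)$ for $k<K$ and $g_{k+1}=\theta g_k$ for $k\ge K$. Then $V_k=\sum_{i\le k}g_i\asymp g_k\asymp\theta^k$, and
$$(\mathcal B^*V)_k=\beta^kg_{k+1}-g_k\le-cV_k.$$
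So $\sum_kV_k\Phi_{t,s}(k,j)$ decays exponentially in $t-s$.

(b) Let $z=1_{[1,j]}$, and let $\mathbf e_i$ be the unit vectors. Then $\mathcal Bz=-\mathbf e_j+\sum_{i\le j}\beta^i(\mathbf e_{i+1}-\mathbf e_i)$. Since $\Phi_{t,s}z=z+\int_s^t\Phi_{t,r}\mathcal B_rz\,dr$, the left side of (b) is at most
$$1_{k\le j}+\int_s^t\sum_i\beta^i_r\Phi_{t,r}(k,i+1)\,dr.$$
Apply (a) with $\theta=2d$, using $\beta^i\le dw_i$.

(c) Put $z^k=\sqrt{x^k}$. For $t\ge1$, Lemma 3.2 gives $z^{k+1}/z^k\le1-c$. By the arithmetic–geometric mean inequality,
$$2\beta^{k-1}z^{k-1}/z^k\le\lambda(x^{k-1})^d/x^k+\lambda d^2(x^{k-1})^{d-1}.$$
The fluid equation then yields
$$2\,\frac{\dot z^k-(\mathcal Bz)^k}{z^k}\ge\Big(1-\frac{z^{k+1}}{z^k}\Big)^2-(1+d^2)x^{k-1}\ge c$$
for $k>K$, where $K$ is a large constant. Thus $e^{-c'(t-s)}z_t$ is a supersolution on these levels for small $c'$. For $k\le K$, the claim follows from (a), because $z^k_t\ge c$ there. Comparison on $k>K$ finishes the proof. ∎

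**Lemma 3.4.** For $s\le t\le\min(s+1,T)$,
$$\|G^k_s\|_q\le C\sqrt{qNx^k_s},\qquad\Big\|\sup_{s\le r\le t}|G^k_r-G^k_s|\Big\|_q\le C\sqrt{qv_k(T)(t-s)}.\tag{3.3}$$
If $\phi^e_s\ge0$ are deterministic and $\sum_e\phi^e_s\le C$ for each $s$, then
$$\Big\|\int_1^T\sum_e\phi^e_s\frac{(L^e_sG_s)^2}{\mu^e_s}\,ds\Big\|_q\le C\Big(\int_1^T\sum_e\phi^e_s\,ds+q\Big).\tag{3.4}$$

*Proof.* Write $G=\sum_nG^{(n)}$, where $G^{(n)}$ is the response to the noise in $[n,n+1]$. Apply Lemma 3.1 on that interval, and Lemmas 3.3(c) and 3.2 afterwards. For $t\ge n$ this gives
$$\|G^{(n),k}_t\|_2\le Ce^{-c(t-n)}\sqrt{N\delta^k_t},\qquad\|L^e_tG^{(n)}_t\|_2\le Ce^{-c(t-n)}\sqrt{\mu^e_t}.$$
Summing over $n$ and using the equation for $G$ proves (3.3). It also shows that the quadratic form $\mathcal Q$ in (3.4) has mean at most $C\int\sum_e\phi^e$.

Shift the white noise by a function whose $L^2$ norm on $[n,n+1]$ is $\alpha_n$. By Cauchy–Schwarz, $L^e_sG_s/\sqrt{\mu^e_s}$ changes by at most $C\sum_{n\le s}e^{-c(s-n)}\alpha_n$. By Young's inequality, $\sqrt{\mathcal Q}$ changes by at most $C(\sum\alpha_n^2)^{1/2}$. Gaussian concentration gives $\|\sqrt{\mathcal Q}\|_{2q}\le\sqrt{\mathbb E\mathcal Q}+C\sqrt q$. ∎

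## 4. Time-uniform bounds for the chain

We quote two facts from [LM1, Lemmas 2.3 and 2.5, and Theorem 1.1]. Suppose there are at most $C'N$ customers initially. Then:

- Except with probability $Ce^{-cN}$, there are at most $CN$ customers throughout $[0,N]$.
- The law at time $t$ is within $Ne^{-ct}+2e^{-cN}$ of equilibrium in total variation, provided no initial queue is longer than $ct$.

Under (H) there are $O(N)$ customers initially, and the longest queue has length $O(\log\log N)$.

**Lemma 4.1.** For all $k,t,q$, we have $w_k+\|X^k_t\|_q\le C(e^{-c_1d^k}+q/N)$.

*Proof.* We use a moment version of the usual layered induction. We may assume that $N$ is large. Put $\varepsilon=1/(32d)$. For a large constant $K$, the event $\Omega_0=\{X^K_t\le\varepsilon\text{ for all }t\le N\}$ fails with probability at most $Ce^{-cN}$.

Consider a walk that starts at $i\ge0$, steps up at rate $\frac12$ and steps down at rate $1$. Let $g(r,i)$ be the probability that it has not hit $0$ by time $r$. Then $g$ increases in $i$, and $\int_0^\infty g(r,1)\,dr=2$. Fix $k>K$ and $t\le N$. With $Q_i$ the queue lengths, consider
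$$\prod_{i=1}^N\Big(1+g\big(t-s,(Q_i(s)-k+1)^+\big)\Big)\exp\Big(-\int_0^sN(X^{k-1}_r)^dg(t-r,1)\,dr\Big).$$
Until $X^K$ exceeds $\varepsilon$, this is a supermartingale in $s$. Indeed, each queue of length at least $k$ receives customers at rate at most $d\varepsilon\le\frac12$, so its factor has nonpositive drift. Queues of length $k-1$ receive customers at total rate at most $N(X^{k-1})^d$, which the exponential compensates.

The product is at most $2^{Nw_k}$ at $s=0$ and equals $2^{NX^k_t}$ at $s=t$. So on $\Omega_0$,
$$NX^k_t\le Nw_k+2N\int_0^t(X^{k-1}_r)^dg(t-r,1)\,dr+\xi,\qquad\mathbb P(\xi>u)\le2^{-u}.$$
Hence $F_k(q)=\sup_{t\le N}\|X^k_t1_{\Omega_0}\|_q$ satisfies, for an absolute constant $C_0$,
$$F_k(q)\le w_k+4F_{k-1}(dq)^d+C_0q/N.$$

Put $u_k=2^{-d^{k-K}}/32$, with $K$ so large that $w_k\le u_k/2$ for $k>K$. We claim that $F_k(q)\le u_k+2C_0q/N$ for all $k\ge K$ and all $q$. This holds at $K$. If it holds at $k-1$, then, since $F_{k-1}\le\varepsilon$,
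$$4F_{k-1}(dq)^d\le4(2u_{k-1})^d+16\varepsilon dC_0q/N\le u_k/2+C_0q/N.$$
This proves the claim at $k$.

Removing $1_{\Omega_0}$ costs $Ce^{-cN/q}\le Cq/N$. By the mixing bound, passing from time $N$ to any later time costs the same. ∎

Let $m(q)$ be the least $m\ge1$ with $e^{-c_1d^m}\le q/N$. For $q\le N$, Lemma 4.1 and (3.3) give
$$d^{m(q)}\le C\log(eN/q),\qquad\|\Delta^j_t\|_q+\|G^j_t\|_q\le Cq\quad(j\ge m(q)).\tag{4.1}$$

**Lemma 4.2.** For all $k,t,q$, we have $\|\Delta^k_t\|_q\le C\sqrt{qN}$ and $|\mathbb E\Delta^k_t|\le C$. For $q\le N$,
$$\sup_{k,t}\|R^k_t\|_q+\sum_{k\le m(q)}\sup_t\|R^k_t\|_q\le Cq.\tag{4.2}$$

*Proof.* Since $|\Delta^k|\le N$, we may assume $q\le N$. Put $m=m(q)$. The process $\Delta$ satisfies
$$d\Delta^k=(\bar{\mathcal B}\Delta)^k\,dt+d(M^{k,+}-M^{k,-}).$$
Whatever the value of $X$, the secant coefficients obey $\bar\beta^k\le\lambda+dw_k$. So Lemma 3.3(a) applies pathwise with $\theta=\lambda^{-1/2}$.

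Use (2.5) and integrate by parts on each unit interval. By (F2) and Lemma 4.1, the oscillation of $M^{j,\pm}$ on such an interval has $L^q$ norm at most $C(\sqrt{qN}e^{-cd^j}+q)$. The boundary terms are controlled by (4.1). Thus
$$\Big\|\sum_{k\le m}\theta^k|\Delta^k_t|\Big\|_q\le C\sum_{j\le m}\theta^j\big(\sqrt{qN}e^{-cd^j}+q\big)+C\theta^mq\le C\sqrt{qN}.$$
With (4.1), this gives $\|\Delta^k_t\|_q\le C(\theta^{-k}\sqrt{qN}+q)$ for every $k$. This bound is trivial for $q>N$.

By (2.1), $\|R^k_t\|_q\le C(\theta^{-2k}q+q^2/N)$. Since $m(q)q/N\le C$, (4.2) follows.

Finally, $y=\mathbb E\Delta$ solves $\dot y=\mathcal By+\mathbb ER$. Apply (2.5) with $m=m(2)$. Lemma 3.3(b), (4.1) and (4.2) give $|y^k_t|\le C$. ∎

## 5. A coupling with small averaged error

For a unit Poisson process $\Pi$ and a Brownian motion $W$, write $\Gamma(r)=\Pi(r)-r-W(r)$. We quote two results.

**KMT theorem** ([KMT]; [EK, Chapter 7, §5]). There is a coupling with $\mathbb P(\sup_{r\le t}|\Gamma(r)|>C\log t+u)\le Ce^{-cu}$ for all $t\ge2$ and $u\ge0$. We call it the *standard coupling*.

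**Tusnády's lemma** [BM]. If $S\sim\mathrm{Bin}(n,\frac12)$ is the quantile transform of a standard normal $Z$, then
$$|2S-n|\le2+\sqrt n|Z|,\qquad|2S-n-\sqrt nZ|\le2+Z^2/4.$$

The next lemma uses the classical dyadic construction. The idea of exploiting cancellation among its Haar coefficients appears in work of Koltchinskii [Ko] and Rio [Ri].

**Lemma 5.1.** For every $b\ge2$ there is a coupling on $[0,b]$, depending measurably on $b$, such that:

1. $|\Gamma(b)|$ is light;
2. $\sup_{r\le b}|\Gamma(r)|\le C\log b+\text{light}$;
3. $\sup_{0<r\le b}r^{-1}\int_0^r|\Gamma|\le C\sqrt{\log b}+\text{light}$.

*Proof.* **Construction.** Let $M=\lceil\log_2b\rceil$. Give the root interval $[0,2^Mb]$ a Poisson count independent of $W$. Suppose a dyadic interval $I$ has length at least $2$, count $n_I$ and halves $I',I''$. Split the count using the quantile transform of
$$Z_I=(W(I')-W(I''))/\sqrt{|I|},$$
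where $W(I)$ denotes an increment. The $Z_I$ are independent standard normals. In the leaves, which have length in $[1,2)$, place the points independently and uniformly. This defines a Poisson process.

Put $s_I=|\sqrt{n_I}-\sqrt{|I|}|$ and $\eta_I=\Gamma(I')-\Gamma(I'')$. Tusnády's lemma gives
$$|\eta_I|\le2+Z_I^2/4+s_I|Z_I|,\qquad s_{I'},s_{I''}\le s_I/\sqrt2+2+|Z_I|.\tag{5.1}$$
Each $n_I$ is Poisson, so $s_I^2$ is light by (2.3) and Poisson concentration. Hence $|\eta_I|$ is light.

**Part 1.** Iterate $\Gamma(I')=(\Gamma(I)+\eta_I)/2$ from the root. The root increment has $L^q$ norm at most $Cq2^M$. So $|\Gamma(2^{-i}b)|$ is light whenever $i\ge0$ and $2^{-i}b\ge1$.

**Part 2.** Let $\Gamma_I$ be $\Gamma$ minus its linear interpolation on $I$. Then
$$\Gamma_I=\sum_{J\subseteq I}\eta_JT_J+\sum_{\text{leaves }J\subseteq I}\Gamma_J,$$
where the first sum is over non-leaves and $T_J$ is the tent of height $\frac12$ on $J$. The supremum of each leaf term is light.

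Along a nested chain of $g$ intervals starting at $I$, (5.1) gives
$$\sum_J(s_J^2+|\eta_J|)\le C\Big(s_I^2+\sum_J(1+Z_J^2)\Big)\le Cg+\text{light}.\tag{5.2}$$
There are at most $2^g$ such chains. By (F1), the first $g$ generations contribute at most $Cg+\text{light}$ to $\sup|\Gamma_I|$. Taking all generations and the leaves gives $\|\sup|\Gamma_I|\|_q\le C(\log b+q)$ for dyadic $I\subseteq[0,b]$. This proves part 2.

**Part 3.** Fix $I=[0,2^{-i}b]$ of length at least $1$. We first show
$$\Big\||I|^{-1}\int_I|\Gamma|\Big\|_q\le C(\sqrt{\log b}+q).\tag{5.3}$$
By part 2 we may assume $q\le\log b$. Put $g=\lceil4\log_2(2+\log b)\rceil$. The linear part and the first $g$ generations contribute at most $Cg+\text{light}$. If $I$ has at most $g$ generations, the leaves obey the same bound and we are done.

Otherwise, for the $2^g$ descendants $J$ of generation $g$, put $\xi_J=|J|^{-1}\int_J|\Gamma_J|$. These variables are conditionally independent given the $\sigma$-field $\mathcal H$ of their counts. Along any chain below $J$, the $\eta$'s are martingale differences. By (5.1) and (5.2), their conditional variances given $\mathcal H$ sum to at most $C(\log b+s_J^2)$. The leaf term has conditional absolute mean at most $C(1+s_J^2)$. Therefore
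$$\mathbb E[\xi_J\mid\mathcal H]\le C(\sqrt{\log b}+s_J^2).$$
By Burkholder's inequality,
$$\Big\|2^{-g}\sum_J\big(\xi_J-\mathbb E[\xi_J\mid\mathcal H]\big)\Big\|_q\le Cq2^{-g/2}(\log b+q)\le C.$$
This proves (5.3).

Now take the maximum over the $O(\log b)$ values of $i$, using (F1). A general $r\ge1$ costs a factor $2$, and $\sup_{[0,1]}|\Gamma|$ is light. ∎

To handle time changes, define
$$\omega(r)=\sup_{r'\ge0}\big(|W(r')-W(r)|-|r'-r|\big),\qquad\mathcal E(r)=|\Gamma(r)|+\omega(r).$$
We have $\mathbb P(\omega(r)>u)\le4e^{-2u}$ and $\omega(r')\le2\omega(r)+2|r'-r|$. A union bound over the integers gives $\omega(r)\le C\log(2+r)+\text{light}$, simultaneously for all $r$. A union bound over dyadic times does the same for $|\Gamma|$ under the standard coupling. Thus, under that coupling, there is one light $\xi$ with
$$\mathcal E(r)\le C\log(2+r)+\xi\quad\text{for all }r\ge0.\tag{5.4}$$

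## 6. One time block

In this section the initial state is arbitrary and time runs over $[0,t_0]$. The drift is Lipschitz in $\ell^\infty$, so (F2) and Gronwall's lemma give
$$\sup_k\Big\|\sup_{s\le t}|\Delta^k_s|\Big\|_q\le C(\sqrt{qNt}+q).\tag{6.1}$$
As $|\Delta^k|\le N$, (2.1) shows that $|R^e_t|$ is light. Gronwall's lemma applied to $\mathbb E\Delta$ then gives $|\mathbb E\Delta^k_t|\le C$.

### 6.1 Construction and a pathwise bound

Take independent unit Poisson processes $(\Pi^e)$ and independent Brownian motions $(W^e)$. The two families may be coupled in any way. Construct $X$ so that channel $e$ has jumped $\Pi^e(A^e_t)$ times by time $t$, where $A^e_t=\int_0^t\Lambda^e$.

On the Gaussian side put
$$\tilde\Lambda^e=(\mu^e+L^eG)^+,\qquad\tilde A^e_t=\int_0^t\tilde\Lambda^e,$$
with $\tilde\Lambda^e=1$ after $t_0$. Knight's theorem [RY, Chapter V] says that orthogonal continuous martingales with unbounded brackets are independent Brownian motions run with those brackets. Sampling $B$ from the resulting conditional law given $W$, we may therefore arrange that
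$$W^e(\tilde A^e_t)=\int_0^t\sqrt{\tilde\Lambda^e}\,dB^e.$$
Both $X$ and $B$ have their correct laws. We never need a common filtration for them within a block.

Define
$$\mathcal E^k_s=\sum_\pm\mathcal E^{k,\pm}(A^{k,\pm}_s),\qquad K^k_s=|Y^k_s|+\sum_\pm\Big(|D^{k,\pm}_s|+\int_0^sH^{k,\pm}\Big).$$

**Proposition 6.1.** Fix $k$ and $t\le t_0$. Put $\kappa_j=2^{-|j-k|}$ for $j\ge k$, and $\kappa_j=2^{-|j-k|}\sup_{s\le t}x^{k-1}_s$ for $j<k$. There is a light $\xi$ such that, for all $s\le t$,
$$K^k_s\le C\Big(\mathcal E^k_s+\sum_j\kappa_j\int_0^t\mathcal E^j_r\,dr\Big)+\xi.$$

*Proof.* Put $\chi^e=(L^eG)^2/\mu^e$, with $0/0=0$. By Lemma 3.1, $\chi^e_s$ is light. The martingale $S^e=\int(\sqrt{\tilde\Lambda^e}-\sqrt{\mu^e})\,dB^e$ has bracket at most $\int\chi^e$, by (2.3). So, by (F2), the variable
$$\xi^j=\sum_{e=(j,\pm)}\Big(\sup_{s\le t_0}|S^e_s|+\int_0^{t_0}(\chi^e+|R^e|)\Big)$$
is light.

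Let $\zeta^e=\Lambda^e-\mu^e-L^eG=L^eY+R^e$ and $\rho^j_s=\sum_\pm\int_0^s|\zeta^{j,\pm}|$. Since $\Lambda^e\ge0$, we have $|\Lambda^e-\tilde\Lambda^e|\le|\zeta^e|$. Consequently
$$H^e\le2|\zeta^e|+2\chi^e,\qquad|D^e_s|\le\mathcal E^e(A^e_s)+\int_0^s|\zeta^e|+|S^e_s|.$$
Also $Y^j_s=\sum_\pm\pm(D^{j,\pm}_s+\int_0^s\zeta^{j,\pm})$. Hence
$$K^j_s\le C(\mathcal E^j_s+\rho^j_s+\xi^j).\tag{6.2}$$

With $b_j=\sup_{s\le t}x^j_s$,
$$|\zeta^{j,\pm}|\le C\big(b_{j-1}|Y^{j-1}|+|Y^j|+|Y^{j+1}|\big)+|R^{j,\pm}|.$$
The weights satisfy $\kappa_{j+1}b_j\le2\kappa_j$ and $\kappa_{j-1}\le2\kappa_j$. Therefore
$$\sum_j\kappa_j\rho^j_s\le C\sum_j\kappa_j\Big(\int_0^t\mathcal E^j_r\,dr+\xi^j\Big)+C\int_0^s\sum_j\kappa_j\rho^j_r\,dr.$$
These sums are almost surely finite, because their summands without the weights have means bounded uniformly in $j$. Apply Gronwall's lemma and substitute into (6.2). ∎

**Proof of Theorem 4.** Use independent standard couplings in all channels, and apply Proposition 6.1 with $t=T$. For $j\ge k$,
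$$\mathbb EA^{j,-}_T\le T\sup_{s\le T}\mathbb ENX^k_s,\qquad\mathbb EA^{j,+}_T\le\mathbb ENX^j_T+\mathbb EA^{j,-}_T.\tag{6.3}$$
Both are at most $C(v_k(T)+1)$, since $|\mathbb E\Delta^k_s|\le C$. By (5.4) and (F1), $\sup_{s\le T}\mathcal E^j_s\le C\ell_k(T)+\text{light}$.

For $j<k$ we have $\sup_s\mathcal E^j_s\le C\log N+\text{light}$, and (2.4) applies to the extra factor in $\kappa_j$. Thus $\|\sup_{s\le T}|Y^k_s|\|_q\le C(\ell_k(T)+q)$. Markov's inequality completes the proof. ∎

### 6.2 Pinning the coupling at a predicted clock value

**Proposition 6.2.** Let $t_0=1$, let $N$ be large, and let $m_0\le\log N$. Call channels of level at most $m_0$ *low*. Suppose $\mu^e_t\ge N^{19/20}$ for all low $e$ and all $t\le1$. Then $(\Pi^e)$ and $(W^e)$ can be coupled so that (5.4) holds in the other channels, while every low channel satisfies
$$\sup_{r\le N}\mathcal E^e(r)\le C\log N+\text{light},\tag{6.4}$$
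$$\mathcal E^e(A^e_1)+\int_0^1\mathcal E^e(A^e_s)\,ds\le C\sqrt{\log N}+\text{light}.\tag{6.5}$$

*Proof.* **First stage.** For low $e$ put $b^e=\int_0^1\mu^e-2N^{11/20}$. Independently over channels, use Lemma 5.1 on $[0,b^e]$ in each low channel, and the standard coupling on $[0,\infty)$ in each other channel. These data determine $X$ up to its stopping time
$$\sigma=1\wedge\inf\{t:A^e_t=b^e\text{ for some low }e\}.$$
Let $z_s$ be the fluid solution started from $X_\sigma$. Predict the final clock value by
$$P^e=A^e_\sigma+N\int_0^{1-\sigma}f_e(z_s)\,ds,\qquad\tilde b^e=\max(P^e,b^e+2)\le N.$$

**Second stage.** Conditionally on the first stage, and independently over low channels, extend the pair by Lemma 5.1 on $[b^e,\tilde b^e]$. Use the standard coupling afterwards.

The conditional law of the continued Poisson family is that of independent Poisson processes, whatever the $\tilde b^e$. The corresponding statement holds for the Brownian family. So both families have the correct laws. Each of the three pieces has the usual logarithmic error bound, which gives (6.4).

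**Accuracy of the prediction.** Let $\Omega_1$ be the event that $|\Lambda^e_t-\mu^e_t|\le N^{11/20}$ for all low $e$ and $t\le1$. By (6.1) and Chebyshev's inequality, $\mathbb P(\Omega_1^c)\le CN^{-c}$. On $\Omega_1$,
$$b^e+N^{11/20}\le A^e_1\le b^e+3N^{11/20}.\tag{6.6}$$
In particular $\sigma<1$. The channel that triggers $\sigma$ has $\int_\sigma^1\mu^e\le3N^{11/20}$, so $1-\sigma\le s_0:=3N^{-2/5}$.

The quantity $A^e_1-P^e$ is a functional of $X$ alone. The strong Markov property of $X$ and (6.1) give
$$\big\|(A^e_1-P^e)1_{\{1-\sigma\le s_0\}}\big\|_2\le Cs_0(\sqrt{Ns_0}+1)\le CN^{-1/10}.$$
Hence there is an event $\Omega_2\subseteq\Omega_1$, with $\mathbb P(\Omega_2^c)\le CN^{-c}$, on which $\tilde b^e=P^e$ and $|A^e_1-\tilde b^e|\le1$ for all low $e$. By (6.4) and (F1), the contribution of $\Omega_2^c$ to (6.5) is light. We now work on $\Omega_2$ and drop the index $e$.

**Terminal error.** By Lemma 5.1(1), used twice, $|\Gamma(\tilde b)|$ is light. Also
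$$\omega(\tilde b)\le\omega(b)+\sup_{r\ge b}\big(|W(r)-W(\tilde b)|-|r-\tilde b|\big).$$
The first term is light because $b$ is deterministic. The second is light after conditioning on the first stage. Finally, $\Pi(\tilde b+1)-\Pi(\tilde b-1)$ is Poisson with mean $2$. These bounds show that $\sup_{|r-\tilde b|\le1}\mathcal E(r)$ is light, and this supremum dominates $\mathcal E(A_1)$.

**Averaged error.** On $\Omega_1$, Lemma 3.1 gives $\Lambda_t\ge c\Lambda_s$ for $s\le t$. The occupation density $g(r)=1/\Lambda_{A^{-1}(r)}$ on $[0,A_1]$ therefore has a nonincreasing majorant $g^*\le Cg$. Since $\int g=1$,
$$\int_0^1\mathcal E(A_s)\,ds\le\int\mathcal Eg^*\le C\sup_{0<r\le A_1}\frac1r\int_0^r\mathcal E.$$
For $r\le b$, Lemma 5.1(3) controls the contribution of $|\Gamma|$. Each fixed average of $\omega$ is light, so the maximal average of $\omega$ is at most $C\log\log N+\text{light}$, by taking dyadic $r$. By (6.6), the interval $[b,A_1]$ adds at most $CN^{-2/5}\sup_{r\le N}\mathcal E(r)$, which is light. This proves (6.5). ∎

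## 7. Proof of Theorem 1

Write $\ell_k=\ell_k(T)$, which is nonincreasing in $k$. For integers $0\le n<T$ put $I_n=[n,\min(n+1,T)]$. We shall construct a coupling, independent of $T$, for which
$$\Big\|\sup_{t\in I_n}|Y^k_t|\Big\|_q\le C(\ell_k+q).\tag{7.1}$$
By (3.3), the left side is at most $N+C\sqrt{qN}$ under any coupling. So we may assume that $N$ is large and $q\le N$.

### Step 1: the coupling

Let $m_0$ be the largest integer with $e^{-C_1d^{m_0}}\ge2N^{-1/20}$. Then
$$m_0=\log_d\log N+O(1),\qquad m(q)\le m_0+C.$$
Let $\iota_n$ be the indicator of $\sup_j|X^j_n-x^j_n|>N^{-1/4}$. Apply Lemma 4.2 with exponent $N^{1/3}$ to the levels $j\le m(2)$, and use monotonicity in $j$ for the higher levels. This gives
$$\mathbb P(\iota_n=1)\le\exp(-N^{1/4}).\tag{7.2}$$

Let $\mathcal F_n$ contain all variables used in blocks before $n$. On $[n,n+1]$, run the construction of Section 6 from the state $X_n$, with fresh randomness. Denote its fluid solution and rates by $\hat x$ and $\hat\mu$, and its error variables by $K^j_{n,s}$, $0\le s\le1$.

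If $n\ge1$ and $\iota_n=0$, then $\sup_j|\hat x^j-x^j|\le CN^{-1/4}$ throughout the block. By Lemma 3.2, Proposition 6.2 applies, and we use its coupling. In all other blocks we use standard couplings.

Given $\mathcal F_n$, the new piece of $X$ has the correct Markov law and the new increments of $B$ are Brownian. Thus concatenation defines a coupling of $X$ and $G$. For $T\le1$, (7.1) was obtained in the proof of Theorem 4. Assume now that $T>1$. Lemma 3.2 gives
$$\log N\le Cd^k\ell_k\quad(k\ge1),\qquad\log N\le C\ell_k\quad(k\le m_0).\tag{7.3}$$

### Step 2: two bounds for each block

For all $n<T$ and $j\ge1$,
$$\Big\|\sup_{s\le|I_n|}K^j_{n,s}\Big\|_q\le C(\ell_j+q).\tag{7.4}$$
To see this, apply Proposition 6.1 and consider channels of level $i$.

- If $j\le i\le m_0$, use (5.4) or (6.4), together with (7.3).
- If $i\ge j$ and $i>m_0$, the expected clock increment on $I_n$ is at most $C(v_j(T)+1)$, by (6.3) and Lemma 4.2. Use (5.4) and (F1).
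- If $i<j$, the bound $C\log N+\text{light}$ carries the factor $\sup_{I_n}\hat x^{j-1}\le\sup_{t\le T}x^{j-1}_t+CN^{-1/4}+\iota_n$. Use (2.4), (7.2) and (F1).

For $n\ge1$ and $j\le m_0$, Propositions 6.1 and 6.2 give the sharper bound
$$K^j_{n,1}+\int_0^1K^j_{n,s}\,ds\le C\big(\sqrt{\log N}+2^{j-m_0}\log N+\iota_n\log N\big)+\xi'_{n,j},\tag{7.5}$$
where $\xi'_{n,j}$ is conditionally light given $\mathcal F_n$.

Next we pass from $\hat\mu$ to $\mu$. Put $H_{n,j}=1_{n\ge1}\sum_\pm\int_{I_n}H^{j,\pm}$, using the global rates $\mu$. Given $\mathcal F_n$, the process $\int(\sqrt{\hat\mu^e}-\sqrt{\mu^e})\,dB^e$ is a Gaussian martingale, and it vanishes if $n=0$. Its bracket has density at most $2(\sqrt{\hat\mu^e}-\sqrt{\Lambda^e})^2+2H^e$. Fix $0<\varepsilon\le1$. By (F2), for $s\le|I_n|$,
$$|U^j_{n+s}-U^j_n|\le3K^j_{n,s}+2\varepsilon H_{n,j}+\xi_{n,j}/\varepsilon,\tag{7.6}$$
where $\xi_{n,j}$ is conditionally light given $\mathcal F_n$. Constants below do not depend on $\varepsilon$.

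### Step 3: propagation

Fix $k,q$ and a window $I_{n_*}$ with right endpoint $t_*$. Put $m=\max(k,m(q))$. For $n\le n_*$ and $j\le m$, define
$$\phi_{n,j}=\Phi_{t_*,n}(k,j-1)+\Phi_{t_*,n}(k,j)+w_j\Phi_{t_*,n}(k,j+1),$$
with $\Phi(k,0)=0$.

Let $t\in I_{n_*}$ and $s\in I_n$, with $s\le t$. The diagonal lower bound on $\Phi$ gives $\Phi_{t,s}\le C\Phi_{t_*,n}$ entrywise. Hence
$$\Phi_{t,s}(k,j)+|\partial_s\Phi_{t,s}(k,j)|\le C\phi_{n,j}.$$
Likewise $\Phi_{t_*,n}\le C\Phi_{t_*,s}$ for $s\in[n-1,n]$. Lemma 3.3(b) therefore gives
$$\sum_j\phi_{n,j}\le C,\qquad\sum_n\phi_{n,j}\le\begin{cases}C,&j\ge k,\\C(2d)^{-k},&j<k.\end{cases}\tag{7.7}$$
By (7.3) and the bounds on $m(q)$,
$$\sum_n\sum_{j<k}\phi_{n,j}(\ell_j+q)\le C(\ell_k+q),\qquad\sum_{n,j}\phi_{n,j}\le C(1+m-k)\le C\ell_k.\tag{7.8}$$

Call $(n,j)$ *regular* if $1\le n<n_*$ and $k\le j\le m_0$. For regular pairs let $K_{n,j}$ be the left side of (7.5). For other pairs let it be the supremum in (7.4).

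Apply (2.5) to (2.2), integrate by parts on each block, and use (7.6). We obtain
$$\sup_{I_{n_*}}|Y^k|\le C\sum_{n,j}\phi_{n,j}\Big(K_{n,j}+\frac{\xi_{n,j}}\varepsilon+\varepsilon H_{n,j}+\int_{I_n}|R^j|\Big)+C\sum_n\phi_{n,m}\int_{I_n}\big(|Y^m|+|Y^{m+1}|\big).\tag{7.9}$$

### Step 4: all terms except $H$

By (4.1), (4.2) and (7.7), the remainder terms and the last sum in (7.9) have $L^q$ norm at most $Cq$. By (F3) and (7.8), the $\xi$ terms have norm at most $C(\ell_k+q)/\varepsilon$.

A non-regular pair has $j<k$, or $n\in\{0,n_*\}$, or $\max(k,m_0+1)\le j\le m$. The last case involves boundedly many levels. So (7.4), (7.7) and (7.8) bound the total contribution of the non-regular $K_{n,j}$ by $C(\ell_k+q)$.

Regular pairs exist only if $k\le m_0$. In that case the deterministic terms in (7.5) contribute at most
$$C\big(m_0\sqrt{\log N}+\log N\big)\le C\log N\le C\ell_k.$$
The $\xi'$ terms contribute at most $C(\ell_k+q)$, by (F3). By (7.2), the $\iota_n$ terms contribute at most $Cm_0\log N\exp(-N^{1/4}/q)\le Cq$.

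### Step 5: closing the estimate

Define
$$\Theta=\sup_{j\ge1,\ t\le T,\ q'\ge2}\frac{\|Y^j_t\|_{q'}}{\ell_j+q'}.$$
This is finite, because $\|Y^j_t\|_{q'}\le C\sqrt{q'N}$ by Lemma 4.2 and (3.3).

Since $\Lambda^e-\mu^e=L^eG+R^e+L^eY$, (2.3) gives
$$H^e\le9\Big(\frac{(L^eG)^2}{\mu^e}+|R^e|+\psi_{\mu^e}(L^eY)\Big).$$
By (3.4), (4.2), (7.7) and (7.8), the first two terms contribute at most $C(\ell_k+q)$ to $\|\sum\phi_{n,j}H_{n,j}\|_q$.

For a channel of level $j$ and $1\le s\le T$, (2.4) gives
$$\|L^e_sY_s\|_{2q}\le C\min\big(\Theta(\ell_j+q),\sqrt{qN}\big).$$
Using $\mu^e_s\ge Ne^{-C_1d^j}$, we deduce
$$\|\psi_{\mu^e_s}(L^e_sY_s)\|_q\le C\Theta(\ell_j+q)\,\tau_j,\qquad\tau_j=\min\big(1,\sqrt{q/N}\,e^{C_1d^j}\big).$$

We claim $\sum_{j=k}^m\tau_j\le C$. This is trivial if $m=k$, so let $m=m(q)$. The terms with $C_1d^j\le\frac14\log(N/q)$ sum to at most $m(q)(q/N)^{1/4}\le C$. By (4.1), only boundedly many other terms remain.

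It follows from (7.7) and (7.8) that
$$\Big\|\sum_{n,j}\phi_{n,j}H_{n,j}\Big\|_q\le C(1+\Theta)(\ell_k+q).$$
Substituting into (7.9) yields
$$\Big\|\sup_{I_{n_*}}|Y^k|\Big\|_q\le C(\varepsilon^{-1}+\varepsilon\Theta)(\ell_k+q).$$
As noted above, this also holds for $q>N$. Hence $\Theta\le C(\varepsilon^{-1}+\varepsilon\Theta)$. Choosing $\varepsilon$ small gives $\Theta\le C$ and proves (7.1).

### Step 6: tail bounds

Markov's inequality with $q=2+u_T$, and a union bound over the windows, give (1.1). By (7.1), (3.3) and $\ell_k\le C(1+\sqrt{v_k(T)})$,
$$\Big\|\sup_{I_n}|\Delta^k|\Big\|_q\le C\big(\sqrt{qv_k(T)}+q\big).$$
This gives (1.3) in the same way.

For (1.2), take a union bound over $j\le m:=m(2)$. For $j>m$, monotonicity in the level gives $|Y^j|\le|Y^m|+C+|G^m|+|G^j|$. Since $v_j(T)\le CNw_j$, (3.3) gives $\sum_{j\ge m}\|\sup_{I_n}|G^j|\|_q\le C\sqrt q$. This completes the proof. ∎

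## 8. Equilibrium and optimality

**Proof of Theorem 2.** Apply Section 7 to the empty initial state, so that $h=0$ and $x_t\le a$. Shift the coupled pair by an integer time $n$. The window estimates show that (1.1)–(1.3) hold on $[n,n+T]$, uniformly in $n$, with $v_k=(1+1/\lambda)Na_k$.

Let $n\to\infty$ with $N$ fixed. The shifted chain converges in total variation to the stationary chain. Lemma 3.3(a), with secant coefficients, gives $x_t\to a$ in weighted $\ell^1$.

The covariances of the shifted Gaussian process converge to the stationary ones by dominated convergence. Indeed, $\Phi_{t,s}(k,j)\le C2^je^{-c(t-s)}$ and $\mu^{j,\pm}\le Na_{j-1}$. Its coordinates are tight in $C[0,\infty)$ by (3.3).

The shifted pairs are thus tight, and any subsequential limit is a coupling of the stationary processes. Suprema over $t<T+1$ are lower semicontinuous. The three bounds therefore pass to the limit, after increasing $C$. ∎

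**Proof of Theorem 3.** We adapt the Erdős–Rényi burst argument [ER], the classical explanation for the logarithm in the KMT theorem. By monotonicity in $T$, it suffices to treat $T\le e^{c_2v}$, where $c_2$ is a small constant.

Apply (1.3) at levels $k-1,k,k+1$ with $u=c_2v$. Under (H), also use Lemma 3.2. With probability tending to one,
$$\Lambda^{k,-}_t\ge c_3v,\qquad\Lambda^{k,+}_t\le C_3v\qquad(1\le t\le T).\tag{8.1}$$
Construct the chain by thinning independent Poisson random measures. On (8.1), the downward jumps at level $k$ include all points of a Poisson process of rate $c_3v$. The upward jumps are contained in an independent Poisson process of rate $C_3v$.

Fix a small $\alpha>0$ and put $J=\lceil\alpha\log(vT)\rceil$. Divide $[1,T]$ into slots of length $\alpha^2J/v\le1$. For large $v$, the number of full slots lies between $(vT)^{1/2}$ and $vT/\alpha^2$.

In a given slot, the probability that the first Poisson process has $J$ points and the second has none is at least
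$$(c_3\alpha^2)^Je^{-(c_3+C_3)\alpha^2J}\ge(vT)^{-1/4},$$
for small $\alpha$ and large $v$. These events are independent over slots. So, with probability tending to one, $NX^k$ falls by at least $J$ over some slot.

By (3.3), the increment of $Nx^k+G^k$ over a slot is Gaussian, with absolute mean and variance at most $C\alpha^2J$. Its absolute value exceeds $J/2$ with probability at most
$$2e^{-cJ/\alpha^2}\le2(vT)^{-c/\alpha}.$$
For small $\alpha$, with probability tending to one this happens in no slot.

Both conclusions concern only the marginal laws. Under any coupling, they together force $\sup_{t\le T}|Y^k_t|\ge J/4$. ∎

**Proof of Corollary 5.** Assume $N$ is large. Put $V=NX^k$ and $v=Na_k$, so that $\{Q_{\max}<k\}=\{V=0\}$. If $v>C_4\log N$ for a large constant $C_4$, then (1.3) makes both $\mathbb P(V=0)$ and $e^{-v}$ at most $C/N$.

Suppose $v\le C_4\log N$. The Stein–Chen equation
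$$vg(i+1)-ig(i)=1_{i=0}-e^{-v}$$
has a solution with $|g|\le1$ [BHJ, Lemma 1.1.1]. Stationarity gives
$$\mathbb E\big[\Lambda^{k,+}g(V+1)-\Lambda^{k,-}g(V)\big]=0,\qquad\mathbb EX^{k+1}=\lambda\mathbb E(X^k)^d.$$
Therefore
$$|\mathbb P(V=0)-e^{-v}|\le\mathbb E\big|\lambda N(X^{k-1})^d-v\big|+2N\mathbb E(X^k)^d.$$
The last term is at most $2\mathbb EV^2/N\le C\log^2N/N$. The first is at most
$$C\big(a_{k-1}^{d-1}\mathbb E|\Delta^{k-1}|+N^{1-d}\mathbb E|\Delta^{k-1}|^d\big).$$
Now use $a_{k-1}\le C(\log N/N)^{1/d}$ and $\|\Delta^{k-1}\|_d\le C(\sqrt{Na_{k-1}}+1)$, which follows from (1.3). The resulting bound is $CN^{-(d-1)/(2d)}\log N$. ∎
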